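# Collapsing 4-manifolds under a lower curvature bound: a proof by minimal convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of Yamaguchi's description of closed orientable 4-manifolds that collapse with sectional curvature bounded below and diameter bounded above. In each blow-up limit we replace the soul by a minimal compact intersection of sublevel sets of Busemann functions. The four-dimensional soul theorem, equivariant convergence and the classification of circle actions on 4-manifolds are then not needed.

## 0. Introduction

Cheeger, Fukaya and Gromov [CFG] described collapse with bounded sectional curvature by local nilpotent actions. Under a lower bound alone, fixed points and conical singularities appear. Shioya and Yamaguchi [SY] treated this case in dimension three, and Yamaguchi [Y2] in dimension four. We reprove the latter result.

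Let $M_i$ be closed orientable Riemannian 4-manifolds with $\sec\ge-1$, converging to a compact Alexandrov space $X$. All assertions are for large $i$. A point $x$ is *extremal* if its space of directions $\Sigma_x$ has diameter at most $\pi/2$. It is *essentially singular* if $\Sigma_x$ has radius at most $\pi/2$.

**Theorem 0.1.** *If $1\le\dim X\le3$, then $M_i$ has the singular fibre structure over $X$ described in Theorems 0.2–0.5. If $X$ has no essentially singular point, $M_i$ is a fibre bundle over $X$.*

We start with the largest dimension.

**Theorem 0.2.** *If $\dim X=3$, then $X$ is a topological manifold, and $M_i$ has a locally smooth local circle action with orbit space homeomorphic to $X$. The fixed points correspond to $\partial X$ and to some interior extremal points.*

A *Seifert $T^2$-bundle* is locally $(T^2\times D^2)/\mathbb Z_m\to D^2/\mathbb Z_m$, where $\mathbb Z_m$ acts freely on $T^2$ and by rotations on $D^2$.

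**Theorem 0.3.** *If $\dim X=2$ and $\partial X=\emptyset$, then $M_i$ is an $S^2$-bundle or a Seifert $T^2$-bundle over $X$. The multiplicity at $x$ is at most $2\pi/\mathrm{length}(\Sigma_x)$.*

**Theorem 0.4.** *Let $\dim X=2$ and $\partial X\ne\emptyset$. Then $M_i$ is obtained from an $S^2$-bundle or Seifert $T^2$-bundle over $X$, with general fibre $F$, by attaching caps fibrewise along its boundary. Finitely many extremal points divide $\partial X$ into arcs and circles. Over each of these the cap is a bundle with fibre $Q$, where $\partial Q=F$. Over each division point lies a piece $R$ whose boundary is the union of the two adjacent fibres $Q$. The possibilities are:*

| $F$ | $Q$ | $R$ |
|---|---|---|
| $S^2$ | $D^3$, $P^2\tilde\times I$ | $D^4$; a $D^2$-bundle over $S^2$ with Euler number $\pm1,\pm2$, or over $P^2$ with Euler number $0$ |
| $T^2$ | $S^1\times D^2$, $K^2\tilde\times I$ | $D^4$; $S^1\times D^3$; a $D^2$-bundle over $S^2$, $P^2$ or $K^2$ |

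Call a compact orientable 4-manifold *elementary* if it is a disc bundle over a point, a circle, or a closed surface with $\chi\ge0$.

**Theorem 0.5.** *If $X$ is a circle, $M_i$ fibres over it, and the fibre is finitely covered by $S^3$, $S^1\times S^2$, $T^3$ or a nilmanifold. If $X$ is an interval, $M_i$ is the union of two manifolds along their boundaries. Each is elementary, a gluing of two elementary manifolds, or an $I$-bundle over a 3-manifold of the kind just listed.*

These are Theorems 0.1, 0.2 and 0.6–0.9 of [Y2]; the circle case is due to Fukaya and Yamaguchi [FY]. We do not discuss the supplementary remark in [Y2] that places the singular locus on quasigeodesics.

As in [SY], [Y2] and [Y3], we rescale a small ball to obtain a nonnegatively curved limit $Y$ of larger dimension. The proof in [Y2] then uses a four-dimensional soul theorem, later reproved by Ge [Ge], together with equivariant convergence, Fintushel's classification, and classifications of collapse to noncompact spaces. We use three devices instead.

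1. We choose a compact convex *core* $C\subset Y$ on which every Busemann function is constant. Its codimension is at least $\dim X$, and one vector field increases the distance from all of its points.
2. That vector field makes a barycentre map regular on a tube about $C$, with no lower bound on its angles.
3. We cover the singular set of a three-dimensional limit by cells with disjoint interiors. Circle actions are then extended across cells and never have to be matched on overlaps.

Several ingredients have earlier sources. The regularity of distance functions off the minimum set of a Busemann function appears in Cao–Ge [CG] and [Ge]; we add minimality. Proposition 1.2 is the fibration and capping theorem of [Y1], [Y2] without a group action, proved by gluing charts as in Fujioka [Fu]. The averaging in Lemma 2.1 comes from [SY] and [Y3]. The sign arguments in Section 3 are modelled on Perelman's regular maps [P1], and the holonomy argument in Lemma 5.1 adapts one in [Y2, §14]. Kapovitch's handle theorem [K2] gives another route to Proposition 4.1.

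Section 1 contains preliminaries. Sections 2 and 3 construct cores and their tubes. Sections 4, 5 and 6 treat limits of dimension three, two and one.

## 1. Alexandrov spaces and the Gromov–Hausdorff convergence

We follow [BGP], and write $d_a$ for the distance from $a$, $K_x$ for the tangent cone, and $k=\dim X$. Local statements are made for pointed sequences of complete orientable manifolds, so that they apply after rescaling. We pass to subsequences freely.

Besides the basic theory of Alexandrov spaces and the geometrization of 3-manifolds, we quote the following.

- **(T1)** Small balls are cones over spaces of directions, and proper regular maps made of distance functions are bundle projections [P1], [P2]. If $k=4$, the approximations can be replaced by homeomorphisms respecting such maps [K3], and every $\Sigma_x$ is a sphere [K1].
- **(T2)** An effective circle action on $S^3$ or $S^1\times S^2$ with orbit space $S^2$ or $D^2$ is equivalent to a linear action on $S^3$, or to $t(u,w,h)=(t^au,t^bw,h)$, $a\neq0$, on $S^1\times S^2\subset S^1\times\mathbb C\times\mathbb R$. The orbit space is a disc only for the rotation of $S^3$ about a circle [Or]. Every homeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ and is isotopic to one preserving the spheres [Gl].
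- **(T3)** A homotopy equivalence from a compact 4-manifold to $D^4$ or $S^1\times D^3$ that is a homeomorphism on the boundary is homotopic to a homeomorphism [FQ, 11.5].
- **(T4)** If $k=1$, the regular fibre has virtually nilpotent fundamental group [FY].

From geometrization we use in particular that a compact orientable 3-manifold homotopy equivalent to a point, a circle or a closed surface is a ball, a solid torus or an $I$-bundle.

**Lifts.** We lift points of $X$ to $M_i$, and with them all functions built from distance functions. A set $P$ defined by such functions has a lift $\hat P$. On $M_i$, $\partial u$ denotes Clarke's generalized gradient. Two standard principles are used throughout.

- **(I)** Call $(u_1,\dots,u_j)$ *regular* if every choice of vectors in $\partial u_1,\dots,\partial u_j$ is linearly independent. A proper regular map is a bundle projection [Cl], [Si]. On a domain with faces, the map must remain regular when the functions defining the faces are adjoined.
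- **(II)** If no nontrivial nonnegative combination of the gradients of certain functions vanishes, then a smooth vector field increases all of them. If it points outward on the boundaries of two nested compact domains and increases a fixed function between them, its flow identifies the domains.

Fix a small $\delta$, and let $\tau$ denote errors that tend to $0$ with $\delta$. The function $d_a$ is *$\delta$-straight* at $x$ if $\tilde\angle axb>\pi-\delta$ for some $b$; *straight* means $\tau$-straight. By Toponogov's theorem, gradients of straight functions are determined up to $\tau$, and their mutual angles agree in $X$ and $M_i$ up to $\tau$.

On a small punctured ball about $x$, the function $d_x$ is as straight as we wish. On the lift of $\partial B(x,\rho)$, as $\rho\to0$,
$$\langle\partial d_x,\partial d_a\rangle=\frac{d_a-d_a(x)}{\rho}+o(1).\tag{1.1}$$
By (II), the homeomorphism type $B_x$ of $\hat B(x,\rho)$ is independent of small $\rho$ and of the lift of $x$. Letting $\rho\to0$ slowly with $i$, we may replace $X$ by $K_x$. If $k=4$, then $B_x\cong D^4$ by (T1).

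**Lemma 1.1.** *Suppose $\tilde\angle axb>\pi/2$, and put $f=d_a-d_a(x)$. For small $\rho$, the slice $D=\{f=0,\ d_x\le\rho\}$ satisfies $\hat D\times I\cong B_x$.*

*Proof.* Consider $\{|f|\le\eta\rho,\ d_x\le\rho\}$ for small $\eta$. Moving toward $b$ increases $f$ at a definite rate. By (1.1), $\partial f$ is nearly perpendicular to $\partial d_x$ on the side $d_x=\rho$. So the lift of this set is $\hat D\times I$ by (I). By (1.1) again, the radial field points outward on the faces $f=\pm\eta\rho$, and (II) identifies the lift with $B_x$. ∎

For straight $f$, we may take $\eta$ to be an absolute constant. For $v\in\Sigma_x\subset K_x$, the slice at $v$ of the distance from the vertex lifts to a domain $G(x,v)\subset\partial B_x$.

**Proposition 1.2.** *Let $k\le3$, and let $\Omega\subset X$ be a compact set of $(k-1,\delta)$-strained points. There are Lipschitz approximations $\pi$ from the part of $M_i$ near $\Omega$ to $X$ with the following properties over $\Omega$.*

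1. *Over the interior of $X$, $\pi$ is a bundle with closed connected fibre $F$. Over $\partial X$ it is a bundle with compact fibre $Q$, where $\partial Q=F$. Deleting the interiors of the fibres $Q$ leaves an $F$-bundle over $\Omega$.*
2. *Let finitely many distance functions $g$ be given, each straight on a given compact set. Then $g\circ\pi-g$ is locally $\tau$-Lipschitz over that set.*

*Proof.* Every point of $\Omega$ has a $(1+\tau)$-bi-Lipschitz chart $\psi$ onto an open subset of $\mathbb R^k$ or of a half-space [BGP, §§9, 12]. At interior points the coordinates are straight distance functions. At boundary points, passing to the double shows that we may take $k-1$ straight functions and $d_{\partial X}$. Use interior charts only away from $\partial X$.

Lift $\psi$ to $\hat\psi$, lifting $d_{\partial X}$ to $t=\max(d_{\partial X}-\nu_i,0)$. Here $\nu_i\to0$ so slowly that, in the boundary charts, the lifted distance is straight wherever it is at least $\nu_i$.

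The gradient of a straight function is $\tau$-close to a combination of the coordinate gradients. This holds with the same coefficients in $X$ and $M_i$, because their squares sum to nearly $1$. At a boundary point the last coefficient is $\tau$-small. Consequently, if $\psi\circ\pi-\hat\psi$ is locally $\tau$-Lipschitz for one chart, the same holds for the other charts and for $g$.

Cover $\Omega$ by $k+1$ families, each consisting of disjoint small charts. On the first family put $\pi=\psi^{-1}\hat\psi$. In each later chart replace $\psi\circ\pi$ by $(1-\chi)\psi\circ\pi+\chi\hat\psi$, for a fixed cutoff $\chi$. The terms containing $d\chi$ tend to zero as $i\to\infty$, and there are only $k+1$ rounds. This proves (2).

Near $\partial X$ we have $d_{\partial X}\circ\pi=t$, so (I) gives the bundles in (1). By (2) and (II), $F\times D^k\cong B_x$ at interior points of $\Omega$, and $Q\times D^{k-1}\cong B_x$ at boundary points. In particular $F$ is connected. ∎

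From now on we may lift a straight function $g$ as $\chi\,g\circ\pi+(1-\chi)g$. By (2) its gradient changes only by $\tau$, and lifted sets are $\pi$-preimages wherever $\chi=1$.

**Lemma 1.3.** *The image $H$ of $\pi_1F$ in $\pi_1B_x$ has finite index $m$. If $k\ge2$ and $H$ is normal, then $m\operatorname{vol}\Sigma_x\le\operatorname{vol}S^{k-1}$.*

*Proof.* Since $B_x$ retracts to balls of radius tending to zero, $\pi_1B_x$ is generated by loops of length $\epsilon_i\to0$. Fix a small ball of strained points, of radius $s$, well inside $B(x,\rho)$. In the universal cover of $B_x$, the components over this ball correspond to the cosets of $H$.

If there are $N$ cosets, then $N$ of them are represented by words of length at most $N$. We obtain $N$ points at mutual distance at least $s$ within distance $\rho/10+N\epsilon_i$ of one point. Volume comparison bounds $N$.

If $H$ is normal, the corresponding covers have $m$ disjoint sheets over small strained balls, and the preimage of the centre has diameter tending to zero. They converge to a $k$-dimensional space whose small balls about the centre have $m$ times the volume of those about $x$. The inequality follows. ∎

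**Lemma 1.4.** *Let $B$ be a compact orientable smooth 4-manifold, homotopy equivalent to a point or a circle. If $\partial B$ is connected and $\pi_1\partial B$ is virtually solvable, then $B\cong D^4$ or $S^1\times D^3$.*

*Proof.* Poincaré duality in the universal cover shows that $\pi_1\partial B\to\pi_1B$ is onto with perfect kernel. By geometrization, $\partial B$ is $S^3$, $S^1\times S^2$ or the Poincaré sphere. Rokhlin's theorem excludes the last, and (T3) applies. ∎

Each $B_x$ is homeomorphic to a smooth domain, by smoothing $d_x$.

## 2. Rescaling and the core

Fix $x\in X$ with $k\le3$, and write $B=B_x$.

**Lemma 2.1.** *Either $B\cong D^4$, or there are $x_i\to x$ and $\sigma_i\to0$ such that $(\sigma_i^{-1}M_i,x_i)$ converges to a noncompact nonnegatively curved space $(Y,y)$ with these properties.*

1. *$\dim Y>k$, and $B\cong\hat B(y,R)$ for large $R$.*
2. *For some $\kappa>0$ and all small $\epsilon$, every point of $Y$ is the origin of at least $\kappa\epsilon^{1-k}$ rays with mutual angles at least $\epsilon$.*

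*Proof.* Every ball of radius $\pi/8$ in $\Sigma_x$ contains $N\ge\kappa\epsilon^{1-k}$ points at mutual distance greater than $\epsilon$. Fix $\epsilon$ so small that no space of curvature $\ge1$ and dimension $\le k-2$ contains $N$ points at mutual distance $\ge\epsilon$.

Choose finitely many sets $A_\alpha\subset X$ of $N$ points near $x$, with two properties. Points of the same set subtend comparison angles greater than $\epsilon$ at $x$. Every direction at $x$ is within $\pi/4$ of the directions to all points of some $A_\alpha$. Then
$$h=\min_\alpha\sum_{q\in A_\alpha}\bigl(d_q-d_q(x)\bigr)$$
has a strict local maximum at $x$. Let $x_i\to x$ be local maximum points of its lifts.

If $d_{x_i}$ has no critical point in $B$ other than $x_i$, then $B\cong D^4$. Otherwise let $z_i$ be a farthest critical point and put $\sigma_i=|x_iz_i|\to0$. This gives $Y$ and the homeomorphism in (1). Geodesics to separated points of $X$ converge to the rays in (2).

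The functions $(d_q-d_q(x_i))/\sigma_i$ converge to concave functions $f_q$ with $f_q(y)=0$. Criticality and Toponogov's theorem give $f_q(z)\ge0$, where $z=\lim z_i$. Let $m_i\to m$ be midpoints of geodesics $x_iz_i$, and let $\alpha$ realize the minimum defining $h(m_i)$. Since $h(m_i)\le h(x_i)$, we have $\sum_{A_\alpha}f_q(m)\le0$.

By concavity, every $f_q$ with $q\in A_\alpha$ vanishes on the geodesic $yz$. The $N$ corresponding rays from $m$ are therefore perpendicular to it. They lie in the equator of the suspension $\Sigma_m$, which has dimension $\dim Y-2$. Hence $\dim Y-2\ge k-1$. ∎

**Lemma 2.2.** *There is a nonempty compact convex set $C\subset Y$, the core, with these properties.*

1. *Every ray from $c\in C$ makes an angle at least $\pi/2$ with all of $\Sigma_cC$.*
2. *For every $p\notin C$ there is $w$ such that $\tilde\angle cpw>\pi/2$ for all $c\in C$.*
3. *$\dim C\le\dim Y-k$, and every direction at $c\in C$ is within $\pi/2$ of a ray.*

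*Proof.* Busemann functions $b_\gamma=\lim_{t\to\infty}(t-d_{\gamma(t)})$ are convex. By the Cheeger–Gromoll construction, some intersection of their sublevel sets is nonempty and compact. By Zorn's lemma there is a minimal such intersection $C$. Every Busemann function is constant on $C$, since otherwise we could cut $C$ further. This gives (1).

If $p\notin C$, then $b(p)>b|_C$ for some Busemann function $b$. Let $w$ lie on an asymptotic ray from $p$. Then $|cw|-|pw|\ge b(p)-b|_C>0$ for all $c\in C$, which gives (2) when $w$ is far away.

At a regular point $c$ of $C$, the cone $K_c$ splits off $\mathbb R^{\dim C}$. All rays from $c$ lie in the other factor, which has dimension at least $k$ by Lemma 2.1(2).

Finally, let $p\to c$ along a geodesic whose direction is not in $\Sigma_cC$. The rays used for (2) subconverge to a ray making an angle at most $\pi/2$ with that geodesic. Such directions are dense, which proves (3). ∎

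Until the end of Section 3, lifts refer to the convergence to $Y$. By (2) and (II), over any compact subset of $Y\setminus C$ there is a vector field $V$ on $M_i$ that **increases $d_c$ for every $c\in C$**.

A *tube* is a compact domain containing the lift of a neighbourhood of $C$, with $V$ pointing outward on its boundary. All tubes are homeomorphic by (II). They are homeomorphic to $B$, since the gradients of $d_c$ and $d_y$ are nearly parallel far away.

If $C=\{c\}$, then $B\cong B_c$. If $\dim Y=4$, then $B$ is homotopy equivalent to $C$, by (T1) and the regularity of $d_C$.

## 3. Tubes about the core

**Lemma 3.1.** *Let $C$ be a segment with ends $c,c'$, and let $v,v'$ be its directions there. Then $B\cong B_c\cup B_{c'}$, glued by a homeomorphism $G(c,v)\to G(c',v')$. If $\dim Y=4$, then $B\cong D^4$.*

*Proof.* Put $e=d_c+d_{c'}-|cc'|$. For small $\epsilon$ and $\rho$, the union of $\hat B(c,\rho)$, $\hat B(c',\rho)$ and
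$$W=\{e\le\epsilon\rho,\ d_c\ge\rho,\ d_{c'}\ge\rho\}$$
is a tube. On $W$ the gradients of $d_c$ and $d_{c'}$ are obtuse. On the side $e=\epsilon\rho$ both are positive on $V$, so they are linearly independent. Thus $(d_c-\rho)/(d_c+d_{c'}-2\rho)$ makes $W$ a product over $[0,1]$.

In $K_c$, the end of $W$ is the disc $\{\cos\angle(v,\cdot)\ge1-\epsilon\}\subset\Sigma_c$. A field tangent to the sphere and pointing away from $v$ increases both $e$ and $d_v$. So this end is isotopic to $G(c,v)$, and likewise at $c'$.

If $\dim Y=4$, then $G(c,v)$ is a 3-ball by Lemma 1.1, and $B$ is a boundary sum of two 4-balls. ∎

**Lemma 3.2.** *Let $C$ be a circle or a closed surface, of dimension $j$. Let $\mathcal V\subset C$ be a finite set containing all points that are not $(j,\delta)$-strained in $C$. Then $B$ consists of a bundle over the complement of small discs about $\mathcal V$, together with one piece $P_c\cong B_c$ over each disc. If $c\in\mathcal V$ is strained, then $P_c\cong G_0\times D^j$, where $G_0$ is the fibre.*

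*Proof.* Take $\lambda$ small, then $r$ small, and put $s=\lambda r$. Outside the balls $B(c,r/4)$, $c\in\mathcal V$, the set $C$ has strainers much longer than $s$. Rescale so that $s=1$.

Let $\sum\mu_a\delta_a$ be a finitely supported measure on $C$ closely approximating the Hausdorff measure. Put
$$w(t)=\max(1-t,0)^2,\qquad E=\sum_a\mu_a\,w(d_a).$$
Volume comparison in $C$ gives $\epsilon>0$, independent of $\delta$ and $s$, with $E>2\epsilon$ on $C$. We take $\tau\ll\epsilon$. The set $T=\{E\ge\epsilon\}$ is a tube, because $V$ decreases $E$ on its boundary.

In a strainer chart of $C$, send $p\in T$ to the barycentre of the weights $\mu_aw(d_a(p))$. These local maps differ by $\tau$. Glue them as in Proposition 1.2 to a map $\beta$ into $C$. It is a Lipschitz function of the weights. Hence, in a chart, for $\alpha\in\mathbb R$ and $\xi\in\mathbb R^j$,
$$\partial(\alpha E+\xi\cdot\beta)\subset\sum_a\mu_aw'(d_a)\bigl(\alpha+O(|\xi|/\epsilon)\bigr)\,\partial d_a.\tag{3.1}$$

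Near $p$, the pair $(Y,C)$ is $\tau$-close to a product $(\mathbb R^j\times Z,\mathbb R^j\times\{z\})$. There $E$ is invariant and $\beta$ is equivariant under translations. The derivatives of the $d_a$ along the strainer directions $e_1,\dots,e_j$ are determined up to $\tau$ by comparison angles. Therefore
$$e_lE=O(\tau),\qquad e_l\beta=e_l+O(\tau).\tag{3.2}$$
In particular $\beta$ is regular.

Suppose $0\in\partial(\alpha E+\xi\cdot\beta)$ at a point of $\partial T$. By (3.2), $|\xi|\le\tau|\alpha|$. If $\alpha\ne0$, all nonzero coefficients in (3.1) then have the same sign, and there is at least one. This is impossible because $V$ increases every $d_a$. So $(E,\beta)$ is regular on $\partial T$, and $\beta$ is a bundle projection.

Let $P_c$ be the part of $T$ cut off by $d_c\circ\beta=2r$. We apply (II) to $d_c$ and the functions defining its faces. On $\partial T$ the field $V$ works, and elsewhere the radial field works, except at the corner. There consider a vanishing nonnegative combination of $-\partial E$, $\partial(d_c\circ\beta)$ and $\partial d_c$. By (3.2), the last two coefficients are at most $\tau$ times the first. By (3.1), the combination is then a nonnegative combination of gradients of distances from points of $C$, so it is trivial. Thus $P_c\cong B_c$. If $c$ is strained, the bundle extends over its disc. ∎

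## 4. Collapsing to three-spaces

In this section $k=3$.

**Proposition 4.1.** *Every $B_x$ is homeomorphic to $D^4$ or $S^1\times D^3$.*

*Proof.* We have $\dim Y=4$ and $\dim C\le1$. If $C$ is a point or a segment, then $B_x\cong D^4$. If $C$ is a circle, Lemma 3.2 makes $B_x$ an orientable $D^3$-bundle over it. ∎

It follows that $F=S^1$, that $Q=D^2$, and that every lifted slice is a ball or a solid torus. Give the circle bundle structure group $O(2)$, and regard the discs $Q$ as cones on their boundaries. Then $\pi^{-1}(\Omega)$ has a local circle action. Its orbit space is $\Omega$ with an external collar along $\partial X$. Adding this collar does not change the homeomorphism type of $X$, and we suppress it.

Let $\mathcal S$ be the compact set of points that are not $(2,\delta)$-strained. Two sufficiently straight functions with independent gradients yield a 2-strainer. So we may choose $\delta_1\ll\delta$ such that, if $f$ is $\delta_1$-straight at $x$, then
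$$|f-f(x)|\ge d_x/2\quad\text{on }\mathcal S\text{ near }x.\tag{4.1}$$
We may also arrange that two such functions have parallel or opposite gradients at points of $\mathcal S$, up to an angle much smaller than the constant $\eta$ of Lemma 1.1. In the next two lemmas, straight means $\delta_1$-straight. By (4.1), a compact piece of a level set of a straight function meets $\mathcal S$ in a finite set.

A *cell* centred at $x$ is one of the following sets, with $\rho$ small:

- a ball $B(x,\rho)$;
- a set $\{d_x\le\rho,\ 0\le\pm(f-f(x))\le\alpha\}$, where $f$ is straight and $0<\alpha\le\eta\rho$;
- a set $\{d_x\le\rho,\ f\ge f(x)-\eta\rho,\ f'\le f'(x)+\eta\rho\}$, where $f$ and $\pm f'$ are straight and $f,f'$ have nearly equal gradients.

By Lemma 1.1 and its proof, every cell lifts to a copy of $B_x$. By (4.1), the curved side of a cell of the last two kinds misses $\mathcal S$.

**Lemma 4.2.** *The space $X$ is a manifold, and every cell $P$ is a 3-ball. Suppose $\Omega$ omits only a sufficiently small neighbourhood of $\mathcal S$. Then the action on $\partial\hat P$, given outside small slices about the points of $\mathcal S$, extends to a linear action on $\hat P$ with orbit space $P$.*

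*Proof.* Let $z\in\mathcal S$ lie on the frontier of $P$, and take a small slice $D$ at $z$ in that frontier. Since $\partial\hat D$ is connected, $D$ is a cone over a connected curve, by (T1). So $D$ is a disc or a half-disc.

In the second case $\hat D$ is a ball, and we cone off the rotation of its boundary. In the first case $\hat D$ is a solid torus. By Lemma 1.3 the orbits on its boundary are not meridians. The action therefore extends, with one central orbit whose order is the index $m$ at $z$.

Thus $\partial\hat P$, which is $S^3$ or $S^1\times S^2$, has a local circle action whose orbit space is the frontier of $P$. For a ball this frontier is $\Sigma_x$, hence $S^2$, $D^2$ or $P^2$. An orientable Seifert space over $P^2$ has finite nonzero first homology, so $P^2$ is excluded. Hence $X$ is a manifold.

The frontier of any other cell consists of two slices and the band between their boundaries. It is a locally flat sphere or disc, so $P$ is a 3-ball by the Schoenflies theorem. In every case the frontier is simply connected, so the local action is an action. By (T2) it extends linearly over $\hat P$, with orbit space a 3-ball. ∎

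**Lemma 4.3.** *There are finitely many cells with disjoint interiors whose union is a neighbourhood of $\mathcal S$. Near each point of $\mathcal S$ on a frontier, exactly two cells meet, along a level set of a straight function.*

*Proof.* Cover $\mathcal S$ by open balls $U_j$ with centres $p_j$, such that $f_j=d_{p_j}$ is straight on $\bar U_j\setminus\{p_j\}$. Each $\mathcal S\cap\partial U_j$ is finite. Perturb the radii successively so that these sets are disjoint and contain no centre. The compact sets
$$\mathcal S_j=\mathcal S\cap\bar U_j\setminus\bigcup_{l<j}U_l$$
cover $\mathcal S$ and overlap in finitely many points. At a point of $\mathcal S_l\cap\mathcal S_j$ with $l<j$, place a tiny cell of the third kind, using $f_l$ on the side of $\mathcal S_l$ and $\pm f_j$ on the other side. If $p_j\in\mathcal S_j$, place a tiny ball at $p_j$.

Removing the interiors of these cells leaves disjoint compact sets $\mathcal S_j'$, on which $f_j$ is straight. For each $t$, the set $\mathcal S_j'\cap f_j^{-1}(t)$ is finite. About its points choose disjoint balls of a small radius $\rho(t)$, far from the other sets $\mathcal S_l'$. We may assume that each ball misses the cells already placed or meets them exactly on one side of the level $t$.

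By compactness, for some $\alpha(t)\le\eta\rho(t)$ the concentric balls of half the radius cover $\mathcal S_j'\cap\{|f_j-t|\le\alpha(t)\}$. By Cousin's covering lemma, an interval containing $f_j(\mathcal S_j')$ in its interior can be divided into finitely many subintervals, each having an endpoint $t$ and length at most $\alpha(t)$. Intersect the balls chosen for $t$ with the corresponding slab. Discard the resulting cells that lie in cells already placed. The remaining ones complete the family. ∎

*Proof of Theorem 0.2, except for the last sentence.* Choose the cells of Lemma 4.3, then small slices at the points of $\mathcal S$ on their frontiers, and then $\Omega$. Keep the action given by $\pi$ outside the cells and the slices. Extend it once over each slice, and then over each cell by Lemma 4.2. The orbit space is $X$.

The action is linear inside the cells, and it has equivariant collars on both sides of each slice. Elsewhere it is free over the interior of $X$ and fixed over $\partial X$, and local sections linearize it. So it is locally smooth. ∎

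For $w\in\Sigma_x$, let $\theta_w$ be the total angle of $\Sigma_x$ at $w$.

**Corollary 4.4.** *The manifold $\partial B_x$ has a linear action with orbit space $\Sigma_x$, for which the sets $G(x,v)$ are saturated.*

1. *If $x\in\partial X$, then $B_x\cong D^4$ and there are no exceptional orbits.*
2. *An exceptional orbit of order $m$ lies over a point $w$ with $\theta_w\le2\pi/m$.*
3. *If $x$ is interior and not extremal, then $B_x\cong S^1\times D^3$.*

*Proof.* Apply Lemma 4.2 to the unit ball of $K_x$. Then (1) follows from (T2), and (2) from Lemma 1.3 at $w$.

For (3), choose $a,b$ as in Lemma 1.1. Perturb $a$ so that the level $f=0$ in $\Sigma_x$ misses the finitely many points of $\mathcal S$. If $B_x\cong D^4$, then $\hat D$ is a ball. A thin band about this level then lifts to $S^2\times I$. But the lift contains a regular orbit, and it lies in the circle bundle over a slightly wider band, in which that orbit is essential. ∎

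Part (3) proves the last sentence of Theorem 0.2. If $\operatorname{rad}\Sigma_x>\pi/2$, then $\Sigma_x$ has no boundary and all its spaces of directions have radius greater than $\pi/2$ [GP]. Thus $\theta_w>\pi$ for all $w$. If this holds at every $x$, the action is free, which proves the bundle statement of Theorem 0.1 for $k=3$.

Call $v\in\Sigma_x$ *bad* if there are two exceptional orbits outside $G(x,v)$ and they are not both of order two. Otherwise call $v$ *good*.

**Lemma 4.5.**

1. *If $v$ and $v'$ are good, any gluing of $B_x$ and $B_{x'}$ along $G(x,v)\cong G(x',v')$ is elementary.*
2. *Suppose $A=\{\xi:|v\xi|\ge\pi/2\}$ is infinite and every direction is within $\pi/2$ of $A$. Then $v$ is good.*

*Proof.* (1) If $G=G(x,v)$ is a ball, both points lie in $\partial X$, and the gluing is $D^4$. Otherwise $G$ is a solid torus, and (T2) leaves three possibilities. It is unknotted in $S^3$; or it surrounds $S^1\times\{\mathrm{pt}\}$ in $S^1\times S^2$; or it surrounds a principal orbit of the action with $a=2$, which bounds a Möbius band in $S^1\times D^3$.

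Accordingly $B_x$ is a $D^2$-bundle over a disc, an annulus or a Möbius band, and $G$ is the part over a boundary circle. Homeomorphisms of solid tori preserve the disc fibration up to isotopy. So the gluing is a $D^2$-bundle over a union of two such surfaces, and it is elementary.

(2) Let $w\ne v$ satisfy $\theta_w<\pi$. All angles at $w$ are acute, so for every $\xi$,
$$\cos|v\xi|\ge\cos|vw|\cos|w\xi|,\tag{4.2}$$
with strict inequality when $|vw|$ and $|w\xi|$ lie in $(0,\pi)$. If $|vw|<\pi/2$, take $\xi\in A$ within $\pi/2$ of $w$. If $|vw|=\pi/2$, take $\xi\in A$ with $0<|w\xi|<\pi$. Either choice contradicts (4.2). Hence $|vw|>\pi/2$, and (4.2) shows that $w$ is the unique farthest point from $v$.

If $v$ were bad, an orbit of order at least three would give such a point $w$. Then $x$ is not extremal, so $B_x\cong S^1\times D^3$. The two exceptional orbits therefore have the same order, and both lie over the unique farthest point. This is absurd. ∎

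## 5. Collapsing to two-spaces

In this section $k=2$, so $\dim C\le\dim Y-2$.

**Lemma 5.1.** *If $C$ is a closed surface, then $B$ is a $D^2$-bundle over $C$.*

*Proof.* Here $\dim Y=4$. In Lemma 3.2, $G_0$ is a disc and $P_c\cong D^4$. It suffices to show that $P_c$ is attached along an unknotted solid torus, since the disc fibration then extends over $P_c$.

The set $\gamma=\Sigma_cC$ is a closed geodesic in $\Sigma_c\cong S^3$. The directions at distance at least $\pi/2$ from $\gamma$ form a convex set containing infinitely many ray directions. So this set contains a geodesic arc. For $a$ on the arc, $\cos d_a$ is nonpositive on $\gamma$ and satisfies $f''+f\ge0$, so it vanishes on $\gamma$.

Take $a$ inside the arc. Its space of directions in $\Sigma_c$ is the suspension of a circle $R$, which contains all directions from $a$ to $\gamma$. By the rigidity case of Toponogov's theorem [GM], a geodesic from $a$ to $\gamma$ can be moved along $\gamma$ through spherical triangles. Its initial direction moves with unit speed in $R$. Hence every direction in $R$ leads to $\gamma$, and the endpoint map $R\to\gamma$ is a covering, of some degree $n$.

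The union $\Delta$ of these geodesics has $H^2(\Delta)=\mathbb Z/n$. By Alexander duality in $S^3$ this group is torsion-free. So $n=1$, and $\Delta$ is a disc bounded by $\gamma$.

A slightly smaller subdisc misses $K_cC$. By (T1) it gives a singular disc in $M_i$ near $\partial B(c,r)$, which lies outside $T$ if $\lambda$ is small. Push it into $\partial T$ along $-V$. This decreases the distance to every point of $C$. So the disc stays in $\hat B(c,1.1r)$, and no point moves by more than twice its distance from $C$.

The disc therefore lands in the knot exterior $\partial P_c\cap\partial T$. Its boundary lands in the collar $T^2\times I$ over the annulus $r/2\le d_c\le2r$, and winds once around that annulus. The boundary torus is thus not $\pi_1$-injective, and the knot is trivial by the loop theorem. ∎

**Theorem 5.2.** *Every $B_x$ is elementary. Moreover, $F$ and $Q$ are as in Theorem 0.4.*

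*Proof.* If $C$ is a point, use Proposition 4.1 or (T1). If $C$ is a circle, Lemma 3.2 gives a bundle over it with fibre a ball or a solid torus, and such a bundle is elementary. If $C$ is a segment, use Lemma 3.1. When $\dim Y=3$, its two end directions are good by Lemmas 2.1(2), 2.2 and 4.5(2), so Lemma 4.5(1) applies. If $C$ is a closed surface, use Lemma 5.1.

In the remaining case $\dim Y=4$ and $C$ is a surface with boundary. Then $B_x$ is homotopy equivalent to a point or a circle.

So in all cases $B_x$ has the homotopy type of an elementary manifold. At strained points, $B_x$ is $F\times D^2$ or $Q\times I$. Hence $F$ is $S^2$ or $T^2$, and $Q$, having connected boundary, is one of the four listed manifolds.

For any $x$, the boundary $\partial B_x$ is now an $F$-bundle over a circle or a union $Q\cup Q'$. Its fundamental group is solvable. Lemma 1.4 therefore settles the remaining case. ∎

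*Proof of Theorems 0.3 and 0.4.* Only finitely many points of $X$ are not $(1,\delta)$-strained. Apply Proposition 1.2 outside small balls about them. It remains to examine the piece $B_x$ over each ball.

*Interior points, $F=S^2$.* Here $\partial B_x=S^1\times S^2$, and $\pi_1B_x$ is finite by Lemma 1.3. The only such elementary manifold is $D^2\times S^2$. By (T2), the sphere bundle extends over it.

*Interior points, $F=T^2$.* The boundary is aspherical, so $B_x$ is a $D^2$-bundle over $T^2$ or $K^2$. By Lemma 1.3, $\pi_1F$ embeds in $\pi_1B_x$ with finite index $m$. The image is normal, since $\pi_1\partial B_x\to\pi_1B_x$ is onto.

Conjugation acts on this image through the monodromy, which has determinant one. This excludes the Klein bottle. So $\pi_1B_x=\mathbb Z^2$, the monodromy is trivial, $\partial B_x=T^3$ and $B_x=T^2\times D^2$.

The fibration of $T^3$ is isotopic to a linear one, $(u,z)\mapsto\chi(u)z^m$, where $\chi$ is a character of $T^2$. The same formula extends it over $T^2\times D^2$ with one fibre of multiplicity $m$. Lemma 1.3 gives $m\le2\pi/\mathrm{length}(\Sigma_x)$. In particular $m=1$ unless $x$ is essentially singular. Since boundary points are essentially singular, this also proves the bundle statement of Theorem 0.1 for $k=2$.

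*Boundary points.* Put $R=B_x$, so that $\partial R=Q\cup_FQ'$ up to a collar. If $F=S^2$, this boundary is $S^3$, $P^3$ or $P^3\#P^3$. The elementary manifolds with these boundaries are exactly those in the table.

If $F=T^2$, we must exclude a disc bundle over $T^2$. Its boundary is aspherical, which forces $Q\cong Q'\cong K^2\tilde\times I$. Its nilpotent fundamental group would then contain the Klein bottle group, which is impossible.

Finally, suppose $\Sigma_x$ has length greater than $\pi/2$. Apply Lemma 1.1 with $a$ and $b$ on the two sides of $x$ in $\partial X$. Then $R\cong\hat D\times I$, and $\partial\hat D$ is isotopic in $\partial R$ to a fibre $F$ separating $Q$ from $Q'$. So $(R;Q,Q')$ is a product, and $x$ is not needed as a division point. ∎

## 6. Collapsing to one-spaces

If $X$ is a circle, Proposition 1.2 and (T4) give Theorem 0.5. If $X$ is an interval, Proposition 1.2 gives $M_i=B\cup(F\times I)\cup B'$, where $B$ and $B'$ belong to the endpoints. We show that $B$ has the required form. Recall that $\pi_1\partial B$ is virtually nilpotent, that $\dim C<\dim Y$, and that all balls $B_c$, $c\in Y$, are now known to be elementary.

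By [P1], $C$ is homotopy equivalent to a convex subset without boundary. So the following cases are exhaustive.

**Case 1: $\dim C\le1$.** For a point, $B\cong B_c$. For a segment, use Lemma 3.1. For a circle, Lemma 3.2 expresses $B$ as a union of two copies of $G_0\times I\cong B_c$.

**Case 2: $\dim Y=4$ and $C$ is homotopy equivalent to a point or a circle.** Apply Lemma 1.4.

**Case 3: $\dim Y=4$ and $C$ is homotopy equivalent to a closed surface $S$.** Suppose first that $C=S$. In Lemma 3.2, $G_0$ is a disc and all $P_c$ are 4-balls. If $S$ is flat, we obtain a disc bundle over $S$. Otherwise choose a disc in $S$ containing $\mathcal V$. The part over this disc is a boundary sum of the $P_c$, hence $D^4$. The rest is a $D^2$-bundle over a disc or a Möbius band, hence $D^4$ or $S^1\times D^3$.

Now suppose $\dim C=3$. Then $C$ is a manifold, because $P^2$ does not embed in $\Sigma_c\cong S^3$. Since $H_2(C;\mathbb Z_2)\ne0$, either $C$ or a double cover has disconnected boundary. Apply the splitting theorem to the infinite cyclic cover of its double. It follows that $C$ is a locally isometrically trivial $I$-bundle over $S$.

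Repeat the proof of Lemma 3.2, taking barycentres after projection to $S$. The estimates (3.1) and (3.2) are unchanged. The piece over $c\in\mathcal V$ is now homeomorphic to a small lifted neighbourhood of the segment $I_c$ over $c$. Lemma 2.2(2) holds for $I_c$ near $I_c$: it is inherited off $C$, and on $C$ one moves away from $c$ in $S$. So this piece is $D^4$ by Lemma 3.1, and we conclude as before.

**Case 4: $\dim C=\dim Y-1\ge2$ and $\partial C=\emptyset$.** Suppose $\partial Y\ne\emptyset$, so that $\dim Y=3$. A point of $\partial Y$ nearest to $c\in C$ is critical for $d_c$, so it lies in $C$. The concave function $d_{\partial Y}$ is constant on $C$, and hence $C\subset\partial Y$. All $B_c$ are then 4-balls, and the first paragraph of Case 3 applies.

Suppose $\partial Y=\emptyset$. A large ball $N\subset Y$ is a manifold with connected boundary, homotopy equivalent to $C$. By duality, $H^1(N,\partial N;\mathbb Z_2)\neq0$. So $N$ has a connected double cover with two boundary components. It pulls back to such a cover of $B$, since the approximation $B\to N$ is onto on $\pi_1$.

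At the original scale these covers converge to an interval, which the involution $\iota$ reflects. For $a$ near one end, $d_a-d_{\iota a}$ is regular and odd. An equivariant flow makes $B$ an $I$-bundle over a manifold doubly covered by $F$.

**Case 5: $\dim Y=3$ and $C$ is a surface with boundary.** Let $\mathcal V$ contain the points that are not $(1,\delta)$-strained in $C$, and a point of each boundary component. Repeat the proof of Lemma 3.2 with $s\ll\nu\ll r$.

At distance at least $\nu$ from $\partial C$ nothing changes. Near $\partial C$, the measure is still almost invariant under translation along $\partial C$, so the argument applies to that one coordinate. Away from $\mathcal V$, the tube thus consists of a $G_0$-bundle over $\{d_{\partial C}\ge\nu\}$ and one piece $G_1\times I$ for each edge of $\partial C$, attached along $G_0\times I$.

If $C\subset\partial Y$, all these fibres and all the $P_c$ are contractible. Then $B\simeq C$, and Lemma 1.4 applies. Otherwise $\partial Y$ misses the interior of $C$, by the concavity of $d_{\partial Y}$.

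*The pieces over $\mathcal V$.* Apply Lemma 2.2(1) and (3) to directions approaching $\Sigma_cC$ from either side. They show that the geodesics normal to $\Sigma_cC$, on both sides, minimize the distance from it up to length $\pi/2$. If $c$ is interior to $C$, then $\Sigma_c$ is the suspension of $\Sigma_cC$. Otherwise $\Sigma_cC$ is an arc, and $\Sigma_c$ has total angle at least $\pi$ at its ends $v,v'$.

In both cases the distance from $K_cC$ is straight near $\Sigma_cC$, off $K_cC$. On $\partial T$, its gradient has a definite positive inner product with each $\partial d_a$ occurring in $E$. Thus $(d_c,E)$ is regular there with a definite margin, and we may take $\hat B(c,2r)$ itself as the piece over $c$.

Interpolating between the defining functions and straight ones, by Proposition 1.2(2), isotopes the attaching region to a saturated neighbourhood of $\Sigma_cC$ in $\partial B_c$. The fibres $G_0$ become the annuli over short normal arcs, and $G_1$ becomes $G(c,v)$. Corollary 4.4 now gives the following description.

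- Over an interior point $c$ lies the product of $I$ with a Seifert solid torus of order $m\le2\pi/\mathrm{length}(\Sigma_cC)$. Call $c$ *exceptional* if $m>1$.
- Each edge has *type* $1$, $2$ or $\infty$. In the first two cases $G_1$ is a Seifert solid torus of that order. In the last case it is a ball.

Call $c\in\mathcal V\cap\partial C$ *removable* if $B_c$ is a product $G_1\times I$ continuing the two adjacent edges. By (T2), this happens if both edges have type $2$, if both have type $\infty$, or if both inclusions $G_1\to B_c$ are homotopy equivalences.

The last condition holds when the angle of $C$ at $c$ exceeds $\pi/2$. Indeed, take $a\in\partial C$ at distance $r$ from $c$. Outside a small ball about $a$, the function $d_a$ has no critical point in $B(a,10r)$. Off $C$ this follows from Lemma 2.2(2), and on $C$ from the geometry of an obtuse flat sector. Hence $G_1\simeq\hat B(a,10r)\simeq B_c$.

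Call the nonremovable points *corners*. Let $n$ be their number, and let $m_1,\dots,m_l$ be the orders of the exceptional points. The Gauss–Bonnet formula gives
$$n+4\sum_{j=1}^l(1-1/m_j)\le4\chi(C).\tag{6.1}$$

*Cutting $C$.* Gluing two fibres of types $1$, $2$ or $\infty$ along their saturated annuli gives a ball, a solid torus or an $I$-bundle over $S^2$, $P^2$ or $K^2$. Its product with $I$ is elementary. If $\chi(C)=0$, then $n=l=0$, and two cross-cuts divide $B$ into two such products.

Let $C$ be a disc. A proper arc cuts off a half-disc, and the part of $B$ over it is elementary in each of three situations.

- **(a)** It contains at most one corner and no exceptional point. Then it is some $B_c$.
- **(b)** It contains no corner and one exceptional point, and either the order is two or the edge has type $1$. Then it is $I$ times the union of $G_1$ and a Seifert solid torus along an annulus.
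- **(c)** It contains no exceptional point and exactly two corners, joined by an edge that is good at both ends. Then Lemma 4.5(1) applies.

By (6.1), only the following possibilities remain.

If $n=0$, cut along a curve parallel to $\partial C$. The outer part is a $G_1$-bundle over a circle. The inner part is $I$ times a solid torus or $K^2\tilde\times I$. Both are elementary.

If $l=0$ and $n\le2$, use (a) twice. If $l=n=1$, the edge has type $1$, since otherwise the corner would be removable. Use (a) and (b).

If $(l,n)=(1,2)$ or $(0,4)$, equality holds in (6.1). All corners are right angles, and any exceptional point has order two. At a corner, the set $A$ of Lemma 4.5(2) for $v$ contains all ray directions and a geodesic from $v'$ to one of them. So all edges are good. Use (c) and (b), or (c) twice.

Finally let $(l,n)=(0,3)$. By (a) and (c), it suffices to find an edge that is good at both ends. An edge of type $2$ or $\infty$ has this property, so suppose that all edges have type $1$.

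Then $\partial B$ is obtained from the product of $S^1$ with a pair of pants by attaching the three complements of the attaching regions in the $\partial B_c$. A corner with a bad edge contributes two exceptional orbits, not both of order two. If there were two such corners, $\pi_1\partial B$ would map onto a hyperbolic orbifold group or a free product of four nontrivial cyclic groups. This contradicts (T4). So two corners have only good edges, and we take the edge joining them.

This proves Theorem 0.5. The endpoints of an interval are essentially singular, so the proof of Theorem 0.1 is also complete. ∎
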